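# Osborn loops: a non-universal example and the case of trivial nucleus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osborn loops generalize both Moufang loops and conjugacy closed loops. In 2005 Kinyon asked whether every loop isotope of an Osborn loop is Osborn, and whether there is a proper Osborn loop with trivial nucleus. We answer both questions in the negative. We construct an Osborn loop of order 512 that has a non-Osborn isotope and is not Moufang modulo its nucleus. We then prove that every Osborn loop with trivial nucleus is Moufang. In particular, every simple Osborn loop is Moufang.

## 1. Introduction

In a loop $Q$ write $I(x)=x\backslash 1$ and $J(x)=1/x$, so that $J=I^{-1}$. The loop is an *Osborn loop* if it satisfies

$$x\backslash(xy\cdot z)=(y\cdot zI(x))/I(x).\tag{O}$$

This is equivalent to the more familiar identity $x(yz\cdot x)=(J(x)\backslash y)\cdot zx$; see [DK, Theorem 3.3]. Moufang loops and conjugacy closed (CC) loops are Osborn. An Osborn loop is *proper* if it is neither Moufang nor CC. It is *universal* if all its loop isotopes are Osborn. We write $N=N(Q)$ for the nucleus.

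Kinyon [K] posed two problems.

1. Is every Osborn loop universal?
2. Is there a proper Osborn loop with trivial nucleus?

Phillips and Shcherbacov [PS] call the first "one of the most important open problems in loop theory".

### Previous results

Osborn [O] proved that $Q/N$ is Moufang when $Q$ is an Osborn loop with the *weak inverse property* (WIP), $y\cdot I(xy)=I(x)$. Basarab proved that these loops are universal (see [DK, §3]). He also proved that $Q/N$ is an abelian group when $Q$ is CC [Ba].

For general Osborn loops, it is known that the one-sided multiplication groups are normal in the multiplication group, and that the three nuclei coincide and form a normal subloop. It is also known that flexibility, either alternative law, or either one-sided inverse property forces the loop to be Moufang. Drápal and Kinyon [DK] give proofs and history. The recent examples in [S] are direct products of CC loops and Moufang loops, and so are universal.

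A negative answer to Problem 1 was announced in [JA], but the argument is invalid. It asserts that a loop of Huthnance is not universal because it violates $v\cdot vv=(J(v)\backslash v)\cdot v$. That identity holds in *every* Osborn loop, and Huthnance's loop cannot be a counterexample; see Remark 2.2. Problem 2 is left open in [JA].

### New results

**Theorem A.** *There is an Osborn loop $Q$ of order $512$ with a loop isotope that is not Osborn. The quotient $Q/N(Q)$ does not have the WIP, and so is not Moufang.*

**Theorem B.** *Every Osborn loop with trivial nucleus, finite or infinite, is Moufang.*

The nucleus of a simple Osborn loop is either trivial or the whole loop. Hence **every simple Osborn loop is Moufang**. By Liebeck's classification [L], the finite simple Osborn loops are exactly the finite simple groups and the Paige loops.

Theorem A shows that the theorems of Osborn and Basarab on $Q/N$ do not extend to all Osborn loops. An extension does hold if the nucleus is factored out a bounded number of times. Put $N_0=1$ and $N_{i+1}/N_i=N(Q/N_i)$.

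**Corollary C.** *There is an absolute constant $k$ such that $Q/N_k$ is Moufang for every Osborn loop $Q$. Any such $k$ is at least $2$.*

We do not determine the least such $k$, nor whether $512$ is the least possible order in Theorem A.

### Method

We start from the treatment of Buchsteiner loops by Csörgő, Drápal and Kinyon [CDK]. They read the Buchsteiner law as saying that the left and right isotopes at $x$ coincide. They then obtain new autotopisms by conjugating with $I$ and $J$, and deduce isotopy invariance and the structure of $Q/N$.

Identity (O) says that the left isotope at $x$ is the right isotope at $I(x)$. The inverse property used in [CDK] is not available here. Lemma 4.3 replaces it by showing that conjugation with $I$ and $J$ still produces autotopisms on a suitable normal subgroup. From this we recover the triality automorphisms that Glauberman [G] and Doro [D] studied for Moufang loops.

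The example also follows the plan of [CDK]: prescribe a system of associators, then realize it by a cocycle with a correction term.

## 2. Preliminaries

Maps act on the left, and $[g,h]=g^{-1}h^{-1}gh$. Put $L_x(y)=xy$ and $R_x(y)=yx$, and let

$$\mathcal L=\langle L_x:x\in Q\rangle,\qquad \mathcal R=\langle R_x:x\in Q\rangle,\qquad \Gamma=\langle\mathcal L,\mathcal R\rangle .$$

For standard facts about loops we refer to [Br].

An *autotopism* is a triple $(\alpha,\beta,\gamma)$ of permutations with $\alpha(x)\beta(y)=\gamma(xy)$ for all $x,y$. Each of the conditions

$$\gamma L_y\beta^{-1}=L_{\alpha(y)}\ \text{ for all }y,\qquad\quad \gamma R_y\alpha^{-1}=R_{\beta(y)}\ \text{ for all }y\tag{1}$$

characterizes autotopisms. In particular,

$$\gamma=L_{\alpha(1)}\beta=R_{\beta(1)}\alpha.\tag{2}$$

Let $Q$ be Osborn. Identity (O) says that

$$\psi_x=(L_x,\ R_{Ix}^{-1},\ L_xR_{Ix}^{-1})$$

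is an autotopism. Applying (1) to $\psi_x$ and $\psi_{Jx}$ gives

$$L_{xy}=L_xR_{Ix}^{-1}L_yR_{Ix},\qquad R_{yx}=R_xL_{Jx}^{-1}R_yL_{Jx}.\tag{3}$$

Applying (2) to $\psi_x$, and the first equation of (3) to $Jx\cdot x=1$, gives

$$R_{Ix}^{-1}=L_x^{-1}R_xL_x,\qquad L_{Jx}^{-1}=R_x^{-1}L_xR_x.\tag{4}$$

Thus the third component of $\psi_x$ is $R_xL_x$. If $Q$ is flexible, that is, $L_xR_x=R_xL_x$ for all $x$, then $\psi_x=(L_x,R_x,R_xL_x)$ and $Q$ is Moufang.

By (3), $\mathcal L$ and $\mathcal R$ are normal in $\Gamma$. The standard generators of their stabilizers of $1$ are

$$L_{xy}^{-1}L_xL_y=[R_{Ix},L_y]\qquad\text{and}\qquad R_{yx}^{-1}R_xR_y=[L_{Jx},R_y].$$

So the two stabilizers are the same group, which we call $H$. Each of the three nuclei equals the fixed point set $N$ of $H$, and $N$ is a normal subloop [DK].

The *left isotope* $Q_x$ and the *right isotope* $Q^x$ of a loop $Q$ are the loops on the set $Q$ with products $x\backslash(xy\cdot z)$ and $(y\cdot zx)/x$, respectively. Direct substitution gives

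$$(Q_x)_y=Q_{xy},\qquad (Q^x)^y=Q^{yx}.$$

Every loop isotope of $Q$ is isomorphic to a principal isotope, and hence to some $(Q_x)^y$. Identity (O) reads $Q_x=Q^{Ix}$, or equivalently $Q^x=Q_{Jx}$. In particular, the opposite of an Osborn loop is Osborn.

We claim no novelty for the following elementary criterion.

**Proposition 2.1.** *Let $Q$ be Osborn and $x\in Q$. Then $Q_x$ is Osborn if and only if $I(x)\in(y\cdot I(xy))N$ for all $y$. Consequently, $Q$ is universal if and only if $Q/N$ has the WIP.*

*Proof.* The left translations of $Q^p$ are $R_p^{-1}L_yR_p$. So $Q^p=Q^q$ if and only if $R_qR_p^{-1}$ centralizes $\mathcal L$. The permutations centralizing $\mathcal L$ are the $R_n$ with $n\in N$. Hence $Q^p=Q^q$ if and only if $q\in pN$.

The right inverse $y^*$ of $y$ in $Q_x=Q^{Ix}$ satisfies $y\cdot(y^*\cdot Ix)=Ix$. Therefore

$$(Q_x)_y=Q_{xy}=Q^{I(xy)},\qquad (Q_x)^{y^*}=Q^{y^*\cdot Ix}=Q^{y\backslash Ix}.$$

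These loops coincide exactly when $y\backslash Ix\in I(xy)N$, which proves the first claim. The second follows because $(Q_x)^y=Q^{y\cdot Ix}=Q_{J(y\cdot Ix)}$, so every loop isotope is isomorphic to a left isotope. ∎

**Remark 2.2.** Applying the second equation of (4) to the element $x$ gives $(Jx\backslash x)\cdot x=x\cdot xx$ in every Osborn loop. So the test used in [JA] cannot detect non-universality.

Moreover, in the loop on $\mathbb Z^3$ displayed in [JA], the elements $[0,p,q]$ lie in the right nucleus and form the kernel of a homomorphism onto $\mathbb Z$. An Osborn loop with this property is a cyclic group modulo its nucleus, and so is universal by Proposition 2.1.

## 3. Proof of Theorem A

### 3.1. The loop

Let $V=\mathbb Z_4\times\mathbb F_2\times\mathbb F_2$. Let $W=\mathbb F_2^4$, with the standard bilinear form $\langle\ ,\ \rangle$. For $a\in\mathbb Z_4$ put $\varepsilon(a)=\binom a2\bmod 2$. This is well defined, and

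$$\varepsilon(a+b)=\varepsilon(a)+\varepsilon(b)+ab,\qquad \varepsilon(-a)=\varepsilon(a)+a .$$

Throughout this section we write

$$x=(a,u_1,v_1),\qquad y=(b,u_2,v_2),\qquad z=(c,u_3,v_3),$$

and $A=\varepsilon(a)$, $B=\varepsilon(b)$, $C=\varepsilon(c)$. In formulas with values in $\mathbb F_2$, the letters $a,b,c$ are read modulo $2$. In particular $a^2=a$, $b^2=b$ and $c^2=c$.

Define $f,\omega:V^2\to W$, $\mu:V\to W$ and $p:V^2\to\mathbb F_2$ by

$$\begin{aligned}
f(x,y)&=\big(Ab,\ \ Au_2+abu_1,\ \ (A+a)v_2+abv_1,\ \ bu_1v_1+au_2v_1+(a+1)u_1v_2\big),\\
\mu(x)&=\big(u_1v_1,\ \ av_1,\ \ (a+1)u_1,\ \ A\big),\\
\omega(x,y)&=\big(u_1v_2+u_2v_1,\ \ av_2+bv_1,\ \ au_2+bu_1,\ \ ab\big),\\
p(x,y)&=aB\,u_1v_1+(Ab+A+a+b)\,u_1v_2+(A+1)b\,u_2v_1+a(A+b)\,u_2v_2 .
\end{aligned}$$

Let $Q=V\times W\times\mathbb F_2$. For $X=(x,\xi,i)$ and $Y=(y,\eta,j)$ define

$$XY=\big(x+y,\ \ \xi+\eta+f(x,y),\ \ i+j+g(X,Y)\big),$$

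where

$$g(X,Y)=\langle\xi,\omega(x,y)\rangle+\langle\eta,\mu(x)\rangle+p(x,y).$$

The element $(0,0,0)$ is neutral, and both divisions can be carried out uniquely, one coordinate at a time. So $Q$ is a loop of order $16\cdot16\cdot2=512$.

We use three facts, each immediate from the formulas.

* The map $\omega$ is symmetric and biadditive, and $\mu(x+y)=\mu(x)+\mu(y)+\omega(x,y)$.
* The map $f$ is additive in its second argument.
* The map $t(x,y,z)=f(x+y,z)+f(x,z)+f(y,z)$ is symmetric and triadditive. Indeed,

$$\begin{aligned}t(x,y,z)=\big(&abc,\ \ bcu_1+acu_2+abu_3,\ \ bcv_1+acv_2+abv_3,\\ &a(u_2v_3+u_3v_2)+b(u_1v_3+u_3v_1)+c(u_1v_2+u_2v_1)\big).\end{aligned}$$

### 3.2. Reduction of the Osborn identity

Let $X,Y,Z\in Q$ have first two coordinates $(x,\xi)$, $(y,\eta)$, $(z,\zeta)$. Put $X'=I(X)$ and $U=X\backslash(XY\cdot Z)$. We must show that $Y\cdot ZX'=UX'$.

With $e=f(y,z)+t(x,y,z)$, we have

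$$X'=(-x,\ \xi+f(x,x),\ *),\qquad U=(y+z,\ \eta+\zeta+e,\ *),$$

$$ZX'=(z-x,\ \xi+\zeta+f(x,x)+f(z,x),\ *).$$

Both $Y\cdot ZX'$ and $UX'$ have first coordinate $y+z-x$. Their second coordinates differ by $t(x,y,z)+t(y,z,x)=0$. Their third coordinates agree if and only if the following six terms sum to zero:

$$\begin{aligned}
g(X,Y)&=\langle\xi,\omega(x,y)\rangle+\langle\eta,\mu(x)\rangle+p(x,y),\\
g(XY,Z)&=\langle\xi+\eta+f(x,y),\omega(x+y,z)\rangle+\langle\zeta,\mu(x+y)\rangle+p(x+y,z),\\
g(X,U)&=\langle\xi,\omega(x,y+z)\rangle+\langle\eta+\zeta+e,\mu(x)\rangle+p(x,y+z),\\
g(Z,X')&=\langle\zeta,\omega(z,x)\rangle+\langle\xi+f(x,x),\mu(z)\rangle+p(z,-x),\\
g(Y,ZX')&=\langle\eta,\omega(y,z+x)\rangle+\langle\xi+\zeta+f(x,x)+f(z,x),\mu(y)\rangle+p(y,z-x),\\
g(U,X')&=\langle\eta+\zeta+e,\omega(y+z,x)\rangle+\langle\xi+f(x,x),\mu(y+z)\rangle+p(y+z,-x).
\end{aligned}$$

The terms containing $\xi$, $\eta$ or $\zeta$ cancel by the first fact above. Put

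$$\delta p(x,y,z)=p(x,y)+p(x+y,z)+p(y,z)+p(x,y+z).$$

What remains to be proved is

$$T_1+T_2+T_3+T_4=\delta p(x,y,z)+\delta p(y,z,-x),\tag{5}$$

where

$$\begin{aligned}
T_1&=\langle f(x,y),\omega(x+y,z)\rangle, & T_2&=\langle e,\ \mu(x)+\omega(x,y+z)\rangle,\\
T_3&=\langle f(x,x),\omega(y,z)\rangle, & T_4&=\langle f(z,x),\mu(y)\rangle .
\end{aligned}$$

### 3.3. Verification of (5)

Every term of (5) is a linear combination of the nine monomials $u_iv_j$, with coefficients depending only on $a,b,c$. We compare these coefficients.

The two vectors paired in $T_2$ have the following coordinates.

| $e$ | $\mu(x)+\omega(x,y+z)$ |
|---|---|
| $(B+ab)c$ | $u_1(v_1+v_2+v_3)+(u_2+u_3)v_1$ |
| $bcu_1+(a+b)cu_2+(B+ab)u_3$ | $(a+b+c)v_1+av_2+av_3$ |
| $bcv_1+(a+b)cv_2+(B+ab+b)v_3$ | $(a+b+c+1)u_1+au_2+au_3$ |
| $c(u_1v_2+u_2v_1+u_2v_2)+b(u_1v_3+u_3v_1)+(a+b+1)u_2v_3+(a+b)u_3v_2$ | $A+ab+ac$ |

For $T_3$ we use $f(x,x)=(Aa,\ (A+a)u_1,\ Av_1,\ (a+1)u_1v_1)$. Multiplying out gives the coefficients on the left side of (5).

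| | $T_1$ | $T_2$ | $T_3$ | $T_4$ |
|---|---|---|---|---|
| $u_1v_1$ | $abc+bc$ | $Bc+abc+bc$ | $abc+bc$ | $0$ |
| $u_1v_2$ | $Ac+ac+bc$ | $Ac+Bc+abc+bc$ | $Ac+ac$ | $Cb$ |
| $u_1v_3$ | $Ab$ | $Ab+B(a+b+1)+ab+bc$ | $Ab+ab$ | $Bc$ |
| $u_2v_1$ | $Ac+ac$ | $Ac+Bc+abc+ac$ | $Ac$ | $(C+c)(b+1)$ |
| $u_2v_2$ | $ac$ | $Ac+abc+ac$ | $0$ | $Ca$ |
| $u_2v_3$ | $Aa$ | $A(a+b+1)+Ba+ab+ac$ | $Aa$ | $abc+ac$ |
| $u_3v_1$ | $Ab$ | $Ab+B(a+b)+ab$ | $Ab$ | $B(c+1)$ |
| $u_3v_2$ | $Aa+ab+a$ | $A(a+b)+Ba+ab$ | $Aa$ | $abc$ |
| $u_3v_3$ | $0$ | $ab$ | $0$ | $Ba$ |

The next table gives the right side. The column for $\delta p(x,y,z)$ comes directly from the definition of $p$. The column for $\delta p(y,z,-x)$ is obtained from it by the index shift $1\to2\to3\to1$ and the substitution

$$(a,b,c,A,B,C)\mapsto(b,c,a,B,C,A+a).$$

| | $\delta p(x,y,z)$ | $\delta p(y,z,-x)$ | sum |
|---|---|---|---|
| $u_1v_1$ | $Cb+abc$ | $Bc+Cb+bc$ | $Bc+abc+bc$ |
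| $u_1v_2$ | $Ac+C(a+b)+c$ | $Bc+Ca+abc+c$ | $Ac+Bc+Cb+abc$ |
| $u_1v_3$ | $Ab+(B+ab)(c+1)$ | $B(a+b)+abc+ab+bc$ | $Ab+B(a+b+c+1)+bc$ |
| $u_2v_1$ | $Ac+C(a+b)+c$ | $Bc+(C+bc)(a+1)$ | $Ac+Bc+(C+c)(b+1)+abc$ |
| $u_2v_2$ | $Ca+ac$ | $Ac+abc+ac$ | $Ac+Ca+abc$ |
| $u_2v_3$ | $A(a+c+1)+abc+ac+a$ | $Ba+(A+a)(b+c)+a$ | $A(a+b+1)+Ba+abc+ab$ |
| $u_3v_1$ | $Ab+Bc+abc+b$ | $B(a+b+1)+abc+ab+b$ | $Ab+B(a+b+c+1)+ab$ |
| $u_3v_2$ | $A(a+c)+abc+ab+ac$ | $Ba+(A+a)(b+c)+a$ | $A(a+b)+Ba+abc+a$ |
| $u_3v_3$ | $Ab+Ba+ab$ | $Ab$ | $Ba+ab$ |

In each row, the last entry equals the sum of the four entries in the corresponding row of the preceding table. This proves (5), so $Q$ is an Osborn loop.

### 3.4. A non-Osborn isotope

Let $e_1,e_2,e_3$ be the standard generators of $V$. Put

$$X=(e_1,0,0),\qquad Y=(e_2,0,0),\qquad Z=(e_3,0,0),$$

and let $d=(0,1,0,0)\in W$. We have

$$f(e_1,e_1)=f(e_1,e_2)=f(e_2,e_1+e_2)=0,\qquad f(e_1+e_2,e_1+e_2)=d .$$

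Hence $I(X)=(-e_1,0,*)$ and $Y\cdot I(XY)=(-e_1,d,*)$. The unique element $n$ with $I(X)=(Y\cdot I(XY))n$ therefore has the form $(0,d,*)$.

The third coordinates of $XZ\cdot n$ and $X\cdot Zn$ differ by

$$\langle d,\ \mu(e_1+e_3)+\mu(e_1)+\mu(e_3)\rangle=\langle d,\omega(e_1,e_3)\rangle=1 .$$

So $n\notin N$, and $Q/N$ does not have the WIP. By Proposition 2.1, the isotope $Q_X$ is not Osborn. This proves Theorem A. ∎

## 4. Proof of Theorem B

In this section $Q$ is an Osborn loop with $N=1$. The notation of Section 3 is no longer in force.

An autotopism with one trivial component is given by a nuclear element [DK, Lemma 2.1]. Hence *an autotopism of $Q$ is determined by any one of its components*. We write $\alpha(g),\beta(g),\gamma(g)$ for the components of an autotopism $g$.

Let $G=\langle\psi_x:x\in Q\rangle$. Then $\alpha:G\to\mathcal L$ and $\beta:G\to\mathcal R$ are isomorphisms. Any autotopism with first component in $\mathcal L$, or with second component in $\mathcal R$, belongs to $G$. The isomorphism $\theta=\beta\alpha^{-1}:\mathcal L\to\mathcal R$ satisfies

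$$\theta(L_x)=R_{Ix}^{-1},\qquad \theta^{-1}(R_x)=L_{Jx}^{-1}.$$

Put $M=[\mathcal L,\mathcal R]$. This is a normal subgroup of $\Gamma$ with $H\le M\le\mathcal L\cap\mathcal R$. Its orbit $S=M(1)$ is a normal subloop. The quotient $Q/S$ is a group, because its left translations commute with its right translations. Since $H\le M$,

$$\text{an element }k\text{ of }\mathcal L\text{ or of }\mathcal R\text{ lies in }M\iff k(1)\in S.\tag{6}$$

**Lemma 4.1.** *Let $C$ be a normal subgroup of a transitive subgroup of $\Gamma$. If $C$ centralizes $H$, then $C=1$.*

*Proof.* For $c\in C$, the point $c(1)$ is fixed by $H$, so it lies in $N=1$. A normal subgroup of a transitive permutation group that fixes a point is trivial. ∎

### 4.1. New autotopisms

**Lemma 4.2.** *Let $m\in M$, $a=\theta^{-1}(m)(1)$ and $b=\theta(m)(1)$. Then $a$ and $b$ are mutually inverse modulo $S$.*

*Proof.* Use bars for images in the group $Q/S$. Define homomorphisms $f_1:\mathcal L\to Q/S$ and $f_2:\mathcal R\to Q/S$ by

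$$f_1(k)=\overline{\theta(k)(1)}^{\,-1},\qquad f_2(k)=\overline{\theta^{-1}(k)(1)} .$$

Then $f_1(L_x)=\bar x^{-1}$ and $f_2(R_x)=\bar x$. We must show that $f_1=f_2$ on $M$.

For $g\in\{L_w,R_{Iw}\}$, $i\in\{1,2\}$ and $k$ in the domain of $f_i$, we have

$$f_i(g^{-1}kg)=\bar w f_i(k)\bar w^{-1}.\tag{7}$$

This is clear when $g$ lies in the domain of $f_i$. The other two cases are checked on generators, using the following forms of (3):

$$R_{Iw}^{-1}L_yR_{Iw}=L_w^{-1}L_{wy},\qquad L_w^{-1}R_yL_w=R_{Iw}^{-1}R_{y\cdot Iw}.$$

By (7), the subgroup $\{m\in M:f_1(m)=f_2(m)\}$ is normal in $\Gamma$. Also by (7), both maps send $[R_{Ix},L_y]$ to $\bar x\bar y\bar x^{-1}\bar y^{-1}$. These commutators generate $M$ as a normal subgroup of $\Gamma$. ∎

Put $G_1=\alpha^{-1}(M)$ and $G_2=\beta^{-1}(M)$. Both are normal subgroups of $G$. Let $\iota:G_2\to G_1$ be the isomorphism defined by $\alpha(\iota g)=\beta(g)$.

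**Lemma 4.3.** *There are automorphisms $A$ of $G_1$ and $B$ of $G_2$ such that*

$$\gamma(Ag)=\beta(g)\quad(g\in G_1),\qquad \gamma(Bg)=\alpha(g)\quad(g\in G_2).$$

*They satisfy $\iota B\iota^{-1}=A^{-1}$ and*

$$\alpha(B\iota^{-1}g)=J\,\beta(g)\,I\qquad(g\in G_1).\tag{8}$$

*Proof.* Let $m\in M$, and put $k=\theta^{-1}(m)$, $n=\theta(m)$, $a=k(1)$ and $b=n(1)$. By (2),

$$(k,\ m,\ L_am)\in G_2,\qquad (m,\ n,\ R_bm)\in G_1,$$

and $\iota$ maps the first triple to the second. By (1),

$$L_a\,mL_ym^{-1}=L_{k(y)},\qquad R_b\,mR_ym^{-1}=R_{n(y)} .$$

Since $m\in\mathcal L\cap\mathcal R$, all factors of the first equation lie in $\mathcal L$, and all factors of the second lie in $\mathcal R$. Apply $\theta$ to the first and $\theta^{-1}$ to the second, and take inverses:

$$nR_{Iy}n^{-1}R_{Ia}=R_{Ik(y)},\qquad kL_{Jy}k^{-1}L_{Jb}=L_{Jn(y)} .$$

By (1), these equations say that

$$(R_{Ia}^{-1}n,\ IkJ,\ n)\qquad\text{and}\qquad(JnI,\ L_{Jb}^{-1}k,\ k)$$

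are autotopisms. By Lemma 4.2 and (6), both $R_{Ia}^{-1}n$ and $L_{Jb}^{-1}k$ lie in $M$. So the two autotopisms lie in $G_1$ and $G_2$, respectively.

Define $A(m,n,R_bm)$ to be the first of them, and $B(k,m,L_am)$ to be the second. The required equations for $\gamma$ hold. Since $\gamma$ is injective, $A$ and $B$ are homomorphisms.

By construction (8) holds, and $\beta(A\iota g)=I\alpha(g)J$ for $g\in G_2$. Therefore $A\iota:G_2\to G_1$ and $B\iota^{-1}:G_1\to G_2$ are mutually inverse. This shows that $A$ and $B$ are bijective and that $\iota B\iota^{-1}=A^{-1}$. ∎

**Lemma 4.4.** $A^2=1$.

*Proof.* The group $G_1$ acts transitively on $S$ through $\alpha$, and the stabilizer of $1$ is $G_0=\alpha^{-1}(H)$. For $g\in G_0$, equation (2) gives $\beta(g)=\gamma(g)$, so $Ag=g$. Hence $A$ induces a permutation $\pi$ of $S$ by

$$\pi\big(\alpha(g)(1)\big)=\alpha(Ag)(1).$$

Since $G_1=\bigcup_{s\in S}\psi_sG_0$, it suffices to show that $A^2$ fixes $\psi_s$ for every $s\in S$.

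Choose $g\in G_1$ with $\alpha(g)(1)=s$, and put $h=\iota^{-1}g$. Then $\beta(h)(1)=s$ and $\beta(Bh)(1)=\alpha(A^{-1}g)(1)=\pi^{-1}s$. Define

$$\lambda_s=g\,(Ag)^{-1}\in G_1,\qquad \rho_s=h\,(Bh)^{-1}\in G_2 .$$

By (2), $\gamma(\lambda_s)=L_s$ and $\gamma(\rho_s)=R_s$. So these elements depend only on $s$. It follows that $A\lambda_s=\lambda_{\pi s}$ and $B\rho_s=\rho_{\pi^{-1}s}$. Taking third components, and using (2) once more, we get

$$\beta(\lambda_s)=L_{\pi s},\qquad \alpha(\lambda_s)=R_{\pi s}^{-1}L_s,\qquad \alpha(\rho_s)=R_{\pi^{-1}s}.$$

In particular $\rho_s\in G_1$, by (6).

The autotopisms $\psi_s$ and $\rho_s\lambda_s$ both have third component $R_sL_s$, so they are equal. Their first components give

$$L_s=R_{\pi^{-1}s}R_{\pi s}^{-1}L_s .$$

Hence $\pi^2=1$, and so $A^2\lambda_s=\lambda_s$.

Now let $\tau=\rho_s^{-1}\lambda_s\in G_1$. Its third component $R_s^{-1}L_s$ fixes $1$. Applying $\tau$ to the equation $x\cdot Ix=1$ gives $\beta(\tau)I=I\alpha(\tau)$. By (8), $B\iota^{-1}\tau=\tau$. Thus $\tau\in G_2$ and $\iota\tau=A^{-1}\tau$.

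The element $\tau'=A^{-1}\tau$ therefore has $\alpha(\tau')=\beta(\tau)$ and $\beta(\tau')=\gamma(\tau)$. Since $\beta(\tau')$ fixes $1$, equation (2) gives

$$\gamma(\tau')=\alpha(\tau')=\beta(\tau)=\gamma(A\tau).$$

So $A^{-1}\tau=A\tau$. Thus $A^2$ fixes $\tau$, and hence it fixes $\psi_s=\lambda_s\tau^{-1}\lambda_s$. ∎

### 4.2. Automorphisms of the multiplication group

**Lemma 4.5.** *There is an automorphism $\chi$ of $\Gamma$ that interchanges $R_{Ix}^{-1}$ and $L_xR_{Ix}^{-1}=R_xL_x$ for every $x$. It satisfies*

$$\chi(L_x)=L_x^{-1},\qquad \chi(R_x)=L_xR_x .$$

*Proof.* Let $K=\theta(M)=\beta(G_1)$. By Lemma 4.3, also $K=\gamma(G_1)$. So the rule $\kappa(\beta(g))=\gamma(g)$, for $g\in G_1$, defines an automorphism $\kappa$ of $K$. By Lemma 4.4,

$$\kappa(\gamma(g))=\kappa(\beta(A^{-1}g))=\gamma(A^{-1}g)=\gamma(Ag)=\beta(g),$$

so $\kappa^2=1$.

Since $G_1$ is normal in $G$, the permutations $\beta(\psi_x)=R_{Ix}^{-1}$ and $\gamma(\psi_x)=L_xR_{Ix}^{-1}$ normalize $K$. They generate $\Gamma$, so $K$ is normal in $\Gamma$. Let $c:\Gamma\to\operatorname{Aut}K$ be the action by conjugation. The definition of $\kappa$ gives

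$$\kappa\,c(\beta(\psi_x))\,\kappa^{-1}=c(\gamma(\psi_x)).$$

As $\kappa^2=1$, conjugation by $\kappa$ interchanges these generators of $c(\Gamma)$. To obtain $\chi$, it remains to show that $c$ is injective.

By Lemma 4.1, $C_{\mathcal L}(M)=1$. Applying $\theta$ gives $C_{\mathcal R}(K)=1$. So the normal subgroup $C=C_\Gamma(K)$ satisfies $[C,\mathcal R]\le C\cap\mathcal R=1$. Thus $C$ centralizes $H$, and $C=1$ by Lemma 4.1.

Finally, $L_x=\gamma(\psi_x)\beta(\psi_x)^{-1}$ is inverted by $\chi$, and $\chi(R_x)=(L_{Jx}R_x^{-1})^{-1}=L_xR_x$ by (4). ∎

Applying Lemma 4.5 to the opposite loop gives an automorphism $\varphi$ of $\Gamma$ with $\varphi(R_x)=R_x^{-1}$ and $\varphi(L_x)=R_xL_x$. Then

$$\chi\varphi(L_x)=R_{Ix}^{-1},\qquad \chi\varphi(R_{Ix})=L_xR_{Ix}^{-1}.$$

Apply $\chi\varphi$ to the first equation of (3), invert, and use the second equation of (3). The result is

$$R_{I(xy)}=R_{Ix}L_x^{-1}R_{Iy}L_x=R_{Iy\cdot Ix}.$$

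Hence

$$I(xy)=I(y)I(x).\tag{9}$$

Also $L_xR_xL_x^{-1}=\chi(R_xL_x)=R_{Ix}^{-1}=L_x^{-1}R_xL_x$, so

$$[R_x,L_x^2]=1.\tag{10}$$

### 4.3. Conclusion

It is stated without proof in [DK, §3] that an Osborn loop satisfying (9) is Moufang. We give a proof in our situation, where (10) is also available.

Putting $y=Ix$ in (9) gives $I^2=1$. Write $x'=Ix=Jx$. Fix $x$, and put $L=L_x$, $R=R_x$ and $E=E_x=[R,L]$. By (4),

$$L_{x'}=R^{-1}L^{-1}R=EL^{-1},\qquad R_{x'}=L^{-1}R^{-1}L=E^{-1}R^{-1}.$$

Equations (4) for $x'$ read $L_{x'}R^{-1}=R_{x'}L_{x'}$ and $R_{x'}L^{-1}=L_{x'}R_{x'}$. Substituting, we get

$$R^{-1}L^{-1}=E^{-1}R^{-1}EL^{-1},\qquad L^{-1}R^{-1}=EL^{-1}E^{-1}R^{-1}.$$

So $E$ commutes with $R$ and $L$, and then $E^2=1$ by (10). Now (3) gives $L_{x^2}=L^2E$ and $R_{x^2}=R^2E$. Hence

$$E_{x^2}=[R^2,L^2]=1.\tag{11}$$

By (9) and (3),

$$1=(x'y)(y'x)=L_{x'}R_x^{-1}L_yR_x^2(y').$$

Since $R_x^2=R_{x^2}E_x$, this says that $y\cdot(E_x(y')\cdot x^2)=x^2$. On the other hand, $y\cdot(y'\cdot x^2)=L_yL_{y'}(x^2)=E_y(x^2)$. Therefore, for all $x$ and $y$,

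$$E_x(y')=y'\iff E_y(x^2)=x^2.\tag{12}$$

If $y$ is a square, the right side of (12) holds by (11). By (9), inversion permutes the squares. So every $E_x$ fixes every square. The right side of (12) therefore holds for all $x$ and $y$, and it follows that $E_x=1$ for every $x$.

Thus $Q$ is flexible, and hence Moufang. This proves Theorem B. ∎

## 5. Proof of Corollary C

Define loop words by

$$w_0=(x\cdot yx)\backslash(xy\cdot x),\qquad w_{i+1}=(w_i\cdot y_iz_i)\backslash(w_iy_i\cdot z_i),$$

where $y_i,z_i$ are new variables. The nucleus of an Osborn loop equals its left nucleus. So $w_k=1$ is an identity of an Osborn loop $Q$ exactly when all values of $w_0$ lie in $N_k$. This means that $Q/N_k$ is flexible, or equivalently Moufang.

Suppose that no identity $w_k=1$ holds in all Osborn loops. For any fixed assignment of the variables, $w_k\ne1$ implies $w_i\neq1$ for all $i\le k$. By the compactness theorem, there is an Osborn loop $Q$ and one assignment under which $w_i\ne1$ for all $i$.

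Continue the series $N_\nu$ of $Q$ transfinitely, taking unions at limit ordinals. It stabilizes at some $N_\infty$. The quotient $Q/N_\infty$ has trivial nucleus, so it is Moufang by Theorem B. Hence $w_0\in N_\infty$, and then every $w_i$ lies in $N_\infty$.

Let $\nu_i$ be the least ordinal with $w_i\in N_{\nu_i}$. Since $w_i\neq1$, this ordinal is a successor, say $\nu+1$. Then $w_i$ is nuclear modulo $N_\nu$, so $w_{i+1}\in N_\nu$. Thus $\nu_0>\nu_1>\nu_2>\cdots$, which is impossible.

So some $k$ works for all Osborn loops. Theorem A shows that $k\geq2$. ∎
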